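\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{oss}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbf G}
\newcommand{\E}{\mathcal E}
\newcommand{\vp}{\varphi}
\newcommand{\dr}{\,\mathrm dr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dv}{div}

\title{Phase separation on a spherical biomembrane with composition-dependent rigidities:\\ the sharp threshold between global regularity and blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We study a multi-component Cahn--Hilliard system with Flory--Huggins potential, coupled to small deformations of a spherical membrane. The bending rigidity $\kappa$, the Gaussian rigidity $\kappa_G$ and the mobility all depend on the composition. We prove that every smooth datum generates a global smooth solution if and only if $\max\kappa_G\le\min(2\kappa+\kappa_G)$. When this inequality holds, equality included, every finite-energy datum generates a solution which is smooth and strictly separated from the pure phases at positive times and converges to a single stationary state. When it fails, there are smooth data, arbitrarily close to the round sphere in H\"older norms, whose mean curvature blows up in arbitrarily short time.
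\end{abstract}

\section{Introduction}
\subsection{The model}
A vesicle made of $N\ge2$ lipid species can be described by a closed surface $\Gamma'\subset\R^3$ and a vector of concentrations $\vp$ with values in the Gibbs simplex $\G$. Its energy is
\begin{equation}\label{geo}
\int_{\Gamma'}\frac{\kappa(\vp)}2\big(H-H_s(\vp)\big)^2+\kappa_G(\vp)K+\frac{b}2|\nabla\vp|^2+W(\vp).
\end{equation}
Here $H$ and $K$ are the mean and Gauss curvatures, $H_s$ is the spontaneous curvature, and $W$ collects surface tension and mixing energy. Coexisting lipid phases have different rigidities \cite{BDWJ}. Once $\kappa_G$ depends on $\vp$, the Gauss--Bonnet theorem no longer removes the term containing $K$ \cite{JL}.

Building on \cite{EFH,EH}, Caetano, Elliott, Grasselli and Poiatti \cite{CEGP} expanded \eqref{geo} about a sphere, taking $\kappa$ and $\kappa_G$ constant. For constant mobility they proved well-posedness, strict separation and convergence to equilibrium. We remove these three constancy assumptions.

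Let $\Gamma$ be the unit sphere, with metric $g$. For a normal displacement $u$ put $Su=\nabla^2u+ug$. For $\xi\in\G$ and a symmetric tensor $B$ put
\[
Q(\xi,B)=\frac{\kappa(\xi)}2(\tr B)^2+\big(\kappa_G(\xi)-\sigma\big)\det B,\qquad e(\xi,B)=Q(\xi,B)+\lambda(\xi)\tr B .
\]
The small deformation energy is
\begin{equation}\label{energy}
\E(\vp,u)=\int_\Gamma e(\vp,Su)+\frac12|\nabla\vp|^2+\Psi(\vp),
\end{equation}
and the evolution is
\begin{equation}\label{sys}
\begin{aligned}
\vp_t&=\dv\big(\mathbf L(\vp)\nabla w\big),& w&=-\Delta\vp+\mathbf P\big(\partial_\xi\Psi(\vp)+\partial_\xi e(\vp,Su)\big),\\
u_t&=\varpi-S^*M,& M&=\partial_Be(\vp,Su).
\end{aligned}
\end{equation}
Here $\sigma$ is the tension, $\lambda$ accounts for spontaneous curvature, $\Psi$ is of Flory--Huggins type, $\mathbf L$ is the mobility, and the pressure $\varpi(t)$ preserves the volume. The notation is fixed in Section~\ref{sec:not}.

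\subsection{Contribution and outline of paper}
Barrett, Garcke and N\"urnberg \cite[Section 1]{BGN} observed that curvature energies of the form \eqref{geo} can be bounded from below if
\begin{equation}\label{cond}
\max_{\G}\kappa_G\le\min_{\G}\,(2\kappa+\kappa_G).
\end{equation}
They anticipated that a restriction of this kind would matter for the existence and regularity of the associated flows. We settle this question in the small deformation regime.

\medskip
\emph{Under the assumptions of Section~\ref{sec:ass}, all smooth solutions of \eqref{sys} are global if and only if \eqref{cond} holds.}
\medskip

Minimisers of multiphase energies have been constructed under pointwise restrictions on the rigidities \cite{CMV,BLS}, and flows have been computed in \cite{ES,BGN}. Garcke and Wilke \cite{GW} recently obtained local strong solutions of the fully geometric two-phase flow with a smooth potential. We know of no earlier global regularity or blow-up theorem for \eqref{sys} with variable rigidities.

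The new coupling is critical, because the energy controls the term $\partial_\xi e(\vp,Su)$ only in $L^1$. Under \eqref{cond} we close the estimates with the higher integrability theorem of Meyers \cite{Mey}. Garcke \cite{Gar} used higher integrability to construct weak solutions of Cahn--Hilliard systems with elasticity. Planar equations with variable mobility and no elasticity are treated in \cite{CGGG}. If equality holds in \eqref{cond}, pointwise coercivity is lost. We recover an integral form of it from the Codazzi equation and a theorem of Bourgain and Brezis \cite{BB}.

When \eqref{cond} fails we follow the quotient $-\E/\|u\|^2$, in the spirit of Levine's concavity method \cite{Lev}. Since $\vp$ is bounded and $e$ is quadratic in $u$, concavity alone can give no more than exponential growth. The missing gain comes from a pointwise identity of Pohozaev type. It shows that an axisymmetric solution cannot grow rapidly while keeping its shape.

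Section~\ref{sec:der} derives the model, Section~\ref{sec:not} fixes the setting, and Section~\ref{sec:main} states the results. They are proved in Sections~\ref{sec:glob}--\ref{sec:blow}. Two technical lemmas are proved in the Appendix.

\section{Derivation of the model}\label{sec:der}
This section is formal and is not used in the proofs.

\subsection{The approximate energy}
Write the shape operator of $\Gamma'$ as $I+B$. Then $H=2+\tr B$ and $K=1+\tr B+\det B$, so the density in \eqref{geo} equals
\[
\frac\kappa2(\tr B)^2+\kappa_G\det B+\mu\tr B+\frac b2|\nabla\vp|^2+W_0,
\]
where $\mu=\kappa(2-H_s)+\kappa_G$ and $W_0=\frac\kappa2(2-H_s)^2+\kappa_G+W$. By Gauss--Bonnet we may add a constant to $\kappa_G$. Deformations are small when, for a suitable choice of this constant and $0<\rho\ll1$,
\[
\mu=-\rho\lambda(\vp),\qquad b=\rho^2,\qquad W_0=\sigma+\rho^2\Psi(\vp).
\]
In $W_0$ we also allow a term of order $\rho$ which is linear in $\vp$, since its integral is conserved. The variation of the rigidities remains of order one.

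On the radial graph of $1+\rho u$ we have $B=-\rho Su+O(\rho^2)$. At fixed volume, the area is $4\pi-\rho^2\int_\Gamma\det Su+O(\rho^3)$. Hence \eqref{geo} equals a constant plus $\rho^2\E+O(\rho^3)$.

\subsection{The evolution equations}
We apply Onsager's principle as in \cite[Section 2]{CEGP}, with dissipation
\[
D=\int_\Gamma u_t^2+\mathbf L(\vp)\nabla w:\nabla w .
\]
This gives \eqref{sys}, and smooth solutions satisfy $\frac{\mathrm d}{\mathrm dt}\E=-D$. Up to units, the model of \cite{CEGP} is the case where $\kappa$ is constant, $\kappa_G=-2\kappa$ and $\lambda=\kappa\Lambda\cdot\vp$, with $\frac\kappa2(\Lambda\cdot\vp)^2$ included in $\Psi$.

\section{Notation and main assumptions}\label{sec:not}
\subsection{Function spaces}
Integrals without a domain or differential are over $\Gamma$. We write $\|\cdot\|_p$ for the $L^p$ norm, $\|\cdot\|=\|\cdot\|_2$, and $\bar f$ for the mean of $f$. Set
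\[
\G=\Big\{\xi\in[0,1]^N:\sum_i\xi_i=1\Big\},\qquad T\Sigma=\Big\{\xi\in\R^N:\sum_i\xi_i=0\Big\}.
\]
Let $\G^\circ$ be the set of points of $\G$ with positive entries, and let $\mathbf P$ be the orthogonal projection onto $T\Sigma$. We fix the mean composition $\alpha\in\G^\circ$.

Let $X^k$ be the space of functions in $H^k(\Gamma)$ orthogonal to the spherical harmonics of degrees $0$ and $1$, and let $\Pi_X$ be the $L^2$ projection onto $X^0$. A pair $(\vp,u)$ is \emph{admissible} if it is smooth, $\vp$ takes values in $\G^\circ$, $\bar\vp=\alpha$ and $u\in X^0$. For an admissible pair, \eqref{sys} defines $w$, $\vp_t$, $u_t$ and $D$, with $\varpi$ the mean of $S^*M$.

For a symmetric tensor $B$, let $B^\circ$ be its trace-free part and $\cof B=(\tr B)g-B$. The formal adjoint of $S$ is $S^*B=\dv\dv B+\tr B$. The operator $S$ annihilates harmonics of degree $1$, and $\tr Sz=\Delta z+2z$. Commuting derivatives gives the Codazzi equation and two of its consequences:
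\begin{equation}\label{cod}
\dv\cof Sz=0,\qquad\int\det Sz=-\frac12\int\big(|\nabla z|^2-2z^2\big),\qquad S^*S=(\Delta+1)(\Delta+2).
\end{equation}
On $X^2$ the norms $\|z\|_{H^2}$, $\|Sz\|$ and $\|\tr Sz\|$ are therefore equivalent, and $\int\det Sz\le-2\|z\|^2$.

\subsection{Constitutive assumptions}\label{sec:ass}
The following are assumed throughout.
\begin{itemize}
\item[(A1)] $\Psi(\xi)=\theta\sum_i\xi_i\log\xi_i+\Psi_2(\xi)$ with $\theta>0$. The functions $\kappa,\kappa_G,\lambda,\Psi_2$ are real analytic near $\G$, and $\kappa>0$ on $\G$.
\item[(A2)] $\gamma:=\kappa_G-\sigma<0$ on $\G$.
\item[(A3)] $\mathbf L$ is smooth near $\G$, symmetric, positive definite on $T\Sigma$, and annihilates $(1,\dots,1)$.
\end{itemize}
Assumption (A2) holds whenever $\kappa_G<0\le\sigma$, and in particular for the model of \cite{CEGP}. Constants may depend on these data and on $\alpha$.

\subsection{Local solutions}
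\begin{prop}\label{loc}
Every admissible datum generates a unique smooth solution of \eqref{sys}, admissible at each time, on a maximal interval $[0,T)$. Suppose that $\min_i\vp_i\ge\delta>0$ and $\|\vp\|_{H^3}+\|u\|_{H^4}\le K$ on $[t_0,T)$. Then $T=\infty$, and the $C^k$ norms on $[t_0+\tau,\infty)$ are bounded in terms of $\delta,K,k$ and $\tau>0$.
\end{prop}

This is standard quasilinear parabolic theory, and we only check its hypotheses. By \eqref{cod}, the system has the form
\[
\vp_t+\dv(\mathbf L(\vp)\nabla\Delta\vp)=f_1,\qquad u_t+\Pi_X(\kappa(\vp)\Delta^2u)=f_2 .
\]
On pairs with $\vp$ in $\G^\circ$, the map $(f_1,f_2)$ is smooth from $H^{5/2}\times H^{7/2}$ to $H^{-1/2}\times H^{1/2}$. For frozen $\vp$, the two operators on the left are positive and self-adjoint for equivalent scalar products on the constrained subspaces of $H^{-1}$ and $L^2$. Their domains are the corresponding subspaces of $H^3$ and $H^4$. Thus \cite[Theorem 12.1]{Am} applies, and parabolic bootstrapping gives the higher derivatives. No condition such as \eqref{cond} is needed here.

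\section{Main results}\label{sec:main}
\begin{prob}\label{pb}
Let $\vp_0\in H^1(\Gamma;\G)$ with $\bar\vp_0=\alpha$, and let $u_0\in X^2$. Find $(\vp,w,u)$ with initial value $(\vp_0,u_0)$ such that, for every $T>0$,
\begin{gather*}
\vp\in L^\infty(0,T;H^1(\Gamma;\G))\cap H^1(0,T;H^{-1}),\qquad u\in L^\infty(0,T;X^2)\cap H^1(0,T;X^0),\\
w\in L^2(0,T;H^1),\qquad\log\vp_i\in L^1(\Gamma\times(0,T)),
\end{gather*}
and \eqref{sys} holds in the sense of distributions.
\end{prob}

\begin{thm}[Global regularity]\label{thmA}
Assume \eqref{cond}.
\begin{itemize}
\item[(i)] Every admissible datum generates a global smooth solution.
\item[(ii)] Problem~\ref{pb} has a solution which is smooth for $t>0$. For every $\tau>0$ there is $\delta>0$, depending only on $\tau$ and $\E(\vp_0,u_0)$, such that
\[
\delta\le\vp_i\le1-(N-1)\delta\quad\text{on }\Gamma\times[\tau,\infty).
\]
All its derivatives are bounded on this set.
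\item[(iii)] If $\mathbf L$ is constant, the solution of Problem~\ref{pb} is unique.
\end{itemize}
\end{thm}

\begin{thm}[Convergence]\label{thmB}
Assume \eqref{cond}. Each solution in Theorem~\ref{thmA} converges, in $C^k(\Gamma)$ for every $k$, to a single admissible stationary state as $t\to\infty$.
\end{thm}

\begin{thm}[Blow-up]\label{thmC}
Assume that \eqref{cond} fails.
\begin{itemize}
\item[(i)] For each $\eta\in(0,\frac12]$ there is $K>0$ with the following property. If an axisymmetric admissible datum with $u_0\ne0$ satisfies
\[
\nu_0:=\frac{-\E(\vp_0,u_0)}{\|u_0\|^2}\ge K,\qquad-\E(\vp_0,u_0)\ge\nu_0^\eta,
\]
then its maximal existence time satisfies $T\le K/\nu_0$, and
\[
\limsup_{t\uparrow T}\|\Delta u(t)+2u(t)\|_4=\infty .
\]
\item[(ii)] For all $\beta\in(0,1)$ and $\varepsilon>0$ there is such a datum, for a suitable $\eta$, with
\[
\|u_0\|_{C^{0,\beta}}+\|\vp_0-\alpha\|+T<\varepsilon .
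\]
\end{itemize}
\end{thm}

\begin{oss}
Suppose that the rigidities are affine, with values $\kappa^i$ and $\kappa_G^i$ in the pure phases. Then \eqref{cond} reads $\kappa_G^i-\kappa_G^j\le2\kappa^j$ for all $i,j$. The threshold does not involve the tension, the spontaneous curvature, the temperature or the mobility.
\end{oss}

\begin{oss}
The theorems concern \eqref{sys}, where $\Delta u+2u$ is, up to sign, the linearised mean curvature. Blow-up means that the solution leaves the regime in which \eqref{sys} was derived. We make no claim about singularities of the fully geometric flow. For non-constant $\mathbf L$, uniqueness is asserted only among smooth solutions.
\end{oss}

\section{Proof of Theorem \ref{thmA}}\label{sec:glob}
\paragraph{Coercivity.}
We use the following theorem of Bourgain and Brezis \cite[Section 7]{BB}. On a disc, every $F\in L^2$ with zero mean is the divergence of a field in $H^1_0\cap L^\infty$ whose norm is at most $C\|F\|$. A function on $\Gamma$ with zero mean splits into two such functions supported in coordinate discs. So the same result holds on $\Gamma$.

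\begin{lem}\label{coer}
Assume \eqref{cond}. For $\vp\in H^1(\Gamma;\G)$ and $z\in X^2$,
\begin{gather}
\|z\|_{H^2}^2\le C(1+\|\nabla\vp\|^2)\int Q(\vp,Sz),\label{c1}\\
\E(\vp,z)\ge\frac12\int Q(\vp,Sz)+\frac14\|\nabla\vp\|^2-C.\label{c2}
\end{gather}
\end{lem}

\begin{proof}
Let $\gamma_0=\max_\G\gamma<0$. Since $\det B=\frac14(\tr B)^2-\frac12|B^\circ|^2$, we have
\[
Q=k_1(\tr B)^2+k_2|B^\circ|^2+\gamma_0\det B,\qquad k_1=\tfrac14(2\kappa+\gamma-\gamma_0),\quad k_2=\tfrac12(\gamma_0-\gamma).
\]
Both $k_1$ and $k_2$ are nonnegative by \eqref{cond}, and $2k_1+k_2=\kappa>0$. Put $B=Sz$ and $q^2=\int Q(\vp,B)$. By \eqref{cod},
\[
\int\big(k_1(\tr B)^2+k_2|B^\circ|^2\big)+2|\gamma_0|\|z\|^2\le q^2 .
\]
Choose a smooth $\chi:\G\to[0,1]$ equal to $1$ near $\{k_1=0\}$ and to $0$ near $\{k_2=0\}$. Write $\chi$ for $\chi(\vp)$.

The Codazzi equation gives $\int\tr B\,\dv Z=2\int B^\circ:\nabla Z$ for every field $Z\in H^1$. Taking $Z=\chi Y$ with $Y\in H^1\cap L^\infty$, we find
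\[
\int\tr B\,\dv Y=\int(1-\chi)\tr B\,\dv Y+2\chi B^\circ:\nabla Y+\big(2B^\circ-(\tr B)g\big)(Y,\nabla\chi).
\]
Now $k_1$ is bounded below where $\chi\neq1$, and $k_2$ is bounded below where $\chi\ne0$. Both are bounded below where $\nabla\chi\neq0$. Hence
\begin{equation}\label{dual}
\Big|\int\tr B\,\dv Y\Big|\le C\big(\|Y\|_{H^1}+\|\nabla\vp\|\,\|Y\|_\infty\big)q .
\end{equation}
Since $\tr B$ has zero mean, we may take for $Y$ the Bourgain--Brezis solution of $\dv Y=\tr B$. This proves \eqref{c1}.

Next let $F=\lambda(\vp)$ and $Y=-\int_0^{\varepsilon^2}\nabla e^{t\Delta}F\,\mathrm dt$, with $\varepsilon\in(0,1)$. Then $\dv Y=F-e^{\varepsilon^2\Delta}F$, $\|Y\|_\infty\le C\varepsilon$ and $\|Y\|_{H^1}\le C$. Integration by parts gives $|\int(e^{\varepsilon^2\Delta}F)\tr B|\le C_\varepsilon\|z\|$. Thus \eqref{dual} yields
\[
\Big|\int\lambda(\vp)\tr B\Big|\le(C\varepsilon\|\nabla\vp\|+C_\varepsilon)q,
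\]
and a small $\varepsilon$ gives \eqref{c2}.
\end{proof}

\paragraph{Elliptic estimates.}
For small $a>0$ define $p>2$ by $1/p=1/2-a$. Sobolev embedding and interpolation give, for $\zeta$ with zero mean,
\begin{equation}\label{interp}
\|\zeta\|_{1/a}\le C\|\zeta\|_{H^{-1}}^a\|\nabla\zeta\|^{1-a},\qquad\|\zeta\|_{H^{2a-1}}\le C\|\zeta\|_{H^{-1}}^{1-a}\|\nabla\zeta\|^a .
\end{equation}
Lemmas~\ref{mey} and \ref{sep} below are proved in the Appendix.

\begin{lem}\label{mey}
Let $\vp:\Gamma\to\G$ be measurable.
\begin{itemize}
\item[(i)] For all sufficiently small $a>0$ and all $w\in H^1(\Gamma;T\Sigma)$,
\[
\|\nabla w\|_p\le C\|\dv(\mathbf L(\vp)\nabla w)\|_{H^{2a-1}}.
\]
\item[(ii)] Suppose that $\int Q(\vp,Sz)\ge c_1\|Sz\|^2$ on $X^2$. Let $u\in X^2$ and $v\in X^0$ satisfy $\int\partial_Be(\vp,Su):Sz=-\int vz$ for all $z\in X^2$. Then, for all sufficiently small $a>0$,
\[
\|Su\|_p\le C+C(1+\|Su\|)^{1-a}\|v\|^a .
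\]
\end{itemize}
The range of $a$ and the constants do not depend on $\vp$, except through $c_1$ in (ii).
\end{lem}

The next lemma is a weighted form of an argument in \cite{Gar}.

\begin{lem}\label{mean}
Let $(\vp,u)$ be admissible. Let $\omega:\Gamma\to[0,1]$ be smooth, with $\sqrt\omega\in H^1$ and $\int(1-\omega)\le\min_i\alpha_i$. Then
\[
\|w\|_{H^1}\le C\Big(1+\|\nabla w\|+\|\nabla\sqrt\omega\|^2+\int\omega|Su|^2\Big).
\]
\end{lem}

\begin{proof}
We may assume $\bar w\ne0$. Put $\alpha_*=\min_i\alpha_i$ and $k=\alpha+\alpha_*\bar w/|\bar w|\in\G$. Test the equation for $w$ with $\omega(k-\vp)$. We have $\nabla\vp:\nabla(\omega(k-\vp))\le2|\nabla\sqrt\omega|^2$. The convexity of the entropy gives $\partial_\xi\Psi(\vp)\cdot(k-\vp)\le C$. Hence
\[
\int\omega w\cdot(k-\vp)\le C\Big(1+\|\nabla\sqrt\omega\|^2+\int\omega|Su|^2\Big).
\]
By Poincar\'e's inequality, the left side is at least $(4\pi-\sqrt2)\alpha_*|\bar w|-C\|\nabla w\|$.
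\end{proof}

\begin{lem}\label{sep}
Let $2<p<4$ and let $(\vp,u)$ be admissible. Then
\begin{equation}\label{logs}
\|w\|_{H^1}+\max_i\|\log\vp_i\|_{p/2}\le C(1+\|\nabla w\|+\|Su\|_p^2).
\end{equation}
If $D+\|Su\|_p\le K$, then $\min_i\vp_i\ge\delta(K)>0$ and $\|\vp\|_{H^3}+\|u\|_{H^4}\le C(K)$.
\end{lem}

\paragraph{A bound on the dissipation.}
The second alternative in the next lemma will be used in Section~\ref{sec:blow}.

\begin{lem}\label{diss}
Let $(\vp,u)$ be a maximal smooth solution on $[0,T)$. Assume that either \eqref{cond} holds or $\sup_{t<T}\|Su\|_4<\infty$. Then $T=\infty$ and
\[
D(t)\le C/\min\{t,1\}.
\]
Under \eqref{cond}, $C$ depends only on the initial energy.
\end{lem}

\begin{proof}
In either case the energy identity bounds $\|\vp\|_{H^1}$, $\|u\|_{H^2}$ and $\int_0^TD\,\mathrm dt$. In the first case this uses Lemma~\ref{coer}. Fix a small $a$ and put $Y=1+\|Su\|_p$. Then
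\begin{equation}\label{Y}
Y^{2/a}\le C(1+D),
\end{equation}
by Lemma~\ref{mey}(ii) in the first case and trivially in the second.

We claim that
\begin{equation}\label{gar}
\int Q(\vp,Sz)\ge c\|Sz\|^2-C(1+D)\|z\|^2\qquad\text{for all }z\in X^2 .
\end{equation}
In the first case this follows from \eqref{c1}. In the second, test the equation for $w$ with $-\Delta\vp$. The Hessian of $\Psi$ is bounded below, so $\|\Delta\vp\|^2\le C(1+\|\nabla w\|)$. Since $\vp$ is bounded,
\[
\|\nabla\vp\|_4^8\le C\|\Delta\vp\|^4\le C(1+D).
\]
By \eqref{cod}, $2\int\gamma\det Sz=\int\gamma z\tr Sz-(\cof Sz)(\nabla\gamma(\vp),\nabla z)$. Together with $\|\nabla z\|_4\le C\|z\|^{1/4}\|Sz\|^{3/4}$ and Young's inequality, this gives \eqref{gar}.

Now differentiate $D$:
\[
\frac12D'=-\int M_t:Su_t-\int\vp_t\cdot w_t+\frac12\int(\mathbf L(\vp))_t\nabla w:\nabla w .
\]
Insert the formulas for $M$ and $w$, and use H\"older's inequality and the lower bound on the Hessian of $\Psi$. We obtain
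\begin{multline*}
\frac12D'+\|\nabla\vp_t\|^2+2\int Q(\vp,Su_t)\\
\le C\Big(Y\|\vp_t\|_{1/a}\|Su_t\|+Y^2\|\vp_t\|_{1/a}^2+\|\vp_t\|_{1/a}\|\nabla w\|_p\|\nabla w\|\Big).
\end{multline*}
We have $\|\vp_t\|_{H^{-1}}^2\le CD$. By \eqref{interp} and Lemma~\ref{mey}(i),
\[
Y^2\|\vp_t\|_{1/a}^2\le\varepsilon\|\nabla\vp_t\|^2+C_\varepsilon Y^{2/a}D,\qquad\|\vp_t\|_{1/a}\|\nabla w\|_p\|\nabla w\|\le CD\|\nabla\vp_t\|.
\]
With \eqref{Y} and \eqref{gar}, these give $D'\le C(1+D)D$.

Since $D$ is integrable, $D(t)\le CD(s)$ whenever $0\le t-s\le1$. Averaging in $s$ gives the stated bound. Then \eqref{Y}, Lemma~\ref{sep} and Proposition~\ref{loc} give $T=\infty$.
\end{proof}

\paragraph{Existence and strict separation.}
Part (i) is contained in Lemma~\ref{diss}. For part (ii), use the admissible data
\[
\vp_0^n=(1-\tfrac1n)e^{\Delta/n}\vp_0+\tfrac1n\alpha,\qquad u_0^n=e^{\Delta/n}u_0,
\]
whose energies converge to $\E(\vp_0,u_0)$. By Lemma~\ref{coer}, \eqref{logs} and \eqref{Y}, the corresponding solutions are uniformly bounded in the spaces of Problem~\ref{pb}. By Lemmas~\ref{sep} and \ref{diss} and Proposition~\ref{loc}, they are uniformly separated and uniformly bounded in every $C^k$ for $t\ge\tau$.

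A subsequence therefore converges in $C([0,T];H^{-1}\times L^2)$ for every $T$, and smoothly on compact subsets of $\{t>0\}$. The limit has all the properties in (ii).

\paragraph{Uniqueness.}
Let $\mathbf L$ be constant, and let $(\vp^j,w^j,u^j)$, $j=1,2$, solve Problem~\ref{pb} on $(0,T)$. Put $\zeta=\vp^1-\vp^2$ and $z=u^1-u^2$. Let $\|\cdot\|_{-1}$ be the $H^{-1}$ norm induced by $-\dv\mathbf L\nabla$. Lemmas~\ref{coer} and \ref{mey} apply at almost every time, with uniform constants. So $Y=1+\|Su^1\|_p+\|Su^2\|_p$ satisfies
\[
Y^{2/a}\le C(1+\|u^1_t\|^2+\|u^2_t\|^2)\in L^1(0,T).
\]
Test the difference of the equations for $w$ with $\zeta\in H^1\cap L^\infty$, and the difference of those for $u$ with $z$. The logarithm is monotone, so
\[
\frac12\frac{\mathrm d}{\mathrm dt}\big(\|\zeta\|_{-1}^2+\|z\|^2\big)+\|\nabla\zeta\|^2+2\int Q(\vp^1,Sz)\le CY\|\zeta\|_{1/a}\|Sz\|+CY^2\|\zeta\|_{1/a}^2 .
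\]
By \eqref{c1} and \eqref{interp}, the time derivative on the left is at most $CY^{2/a}\|\zeta\|_{-1}^2$. Gronwall's lemma proves (iii).\qed

\section{Proof of Theorem \ref{thmB}}\label{sec:conv}
For $t\ge1$ the trajectory is uniformly separated and precompact in every $C^k$. Since $D$ is integrable, it converges along some $t_n\to\infty$ to an admissible stationary state $(\vp_\infty,u_\infty)$. The energy decreases to $\E_\infty=\E(\vp_\infty,u_\infty)$.

We use the {\L}ojasiewicz--Simon inequality in the form of \cite[Theorem 2]{FM}. Let $\mathcal X\subset\tilde{\mathcal X}\subset\mathcal X^*$ be continuous embeddings of Banach spaces, with $\mathcal X\subset\mathcal X^*$ definite. Suppose that the gradient $\mathcal M$ of a $C^2$ functional $\E$ is analytic from an open subset of $\mathcal X$ to $\tilde{\mathcal X}$. Suppose also that $\mathcal M'$ is Fredholm of index zero at a critical point. Then $|\E-\E_\infty|^{1-\vartheta}\le C\|\mathcal M\|_{\tilde{\mathcal X}}$ near that point, for some $\vartheta\in(0,\frac12]$.

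Let $H^k_{(0)}$ denote the $T\Sigma$-valued functions in $H^k$ with zero mean. Take $\mathcal X=H^3_{(0)}\times X^4$ for the variable $(\vp-\alpha,u)$, and $\tilde{\mathcal X}=H^1_{(0)}\times X^0$, with the $L^2$ pairing. Then $\mathcal M=(w-\bar w,-u_t)$. This map is analytic near $(\vp_\infty,u_\infty)$, because $\vp_\infty$ is separated and $H^2$ is an algebra. Its derivative is the isomorphism
\[
(\zeta,z)\mapsto\big(-\Delta\zeta,\ \Pi_X(\kappa(\vp_\infty)\Delta^2z)\big)
\]
plus an operator with values in $H^2\times H^1$, which is compact. Hence $(\E-\E_\infty)^{1-\vartheta}\le CD^{1/2}$ on a neighbourhood of the stationary state in $\mathcal X$.

By interpolation, the trajectory lies in this neighbourhood whenever it is close enough to $(\vp_\infty,u_\infty)$ in $H^{-1}\times L^2$. If $\E=\E_\infty$ at a finite time, the solution is stationary from then on. Otherwise, as long as it stays close,
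\[
-\frac{\mathrm d}{\mathrm dt}(\E-\E_\infty)^\vartheta\ge cD^{1/2}\ge c\big(\|\vp_t\|_{H^{-1}}+\|u_t\|\big).
\]
Starting from $t_n$ with $n$ large, the trajectory therefore stays close for all time and has finite length in $H^{-1}\times L^2$. It converges in that space, and by precompactness in every $C^k$.\qed

\section{Proof of Theorem \ref{thmC}}\label{sec:blow}
\subsection{The Rayleigh quotient}
For an admissible pair with $\E<0$ and $u\ne0$, define
\[
y=-\E,\qquad\nu=\frac y{\|u\|^2},\qquad f=u_t-2\nu u,
\]
and
\[
d^2=\frac1{\nu y}\int\big(f^2+\mathbf L\nabla w:\nabla w\big),\qquad b=\frac1y\int fu .
\]
Thus $d\geq 0$ measures how far the motion is from pure exponential growth of $u$. By the Cauchy--Schwarz inequality, $|b|\le d$. Since $\int uu_t=-\int(2Q+\lambda\tr Su)$, we also have
\begin{equation}\label{b}
by=\int\lambda(\vp)\tr Su+|\nabla\vp|^2+2\Psi(\vp).
\end{equation}
Along a solution, $y'=D$ and $(\|u\|^2)'=2(2+b)y$. Expanding $u_t=f+2\nu u$ in $D$ gives
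\begin{equation}\label{odes}
y'=\nu y\,(d^2+4b+4),\qquad\nu'=\nu^2(d^2+2b).
\end{equation}
The main step is the following statement at a fixed time.

\begin{prop}\label{key}
For $\eta\in(0,\frac12]$ there are $c_0\in(0,4)$ and $K\ge1$ with the following property. Every axisymmetric admissible pair with $\nu\ge K$ and $y\ge\nu^\eta$ satisfies
\[
d\ge c_0\qquad\text{and}\qquad b\ge-d^2/4 .
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thmC}(i)]
Axial symmetry is preserved, by uniqueness. Enlarge $K$ so that $K^\eta>-4\pi\min_\G\Psi$. Then $u$ cannot vanish, because $y$ is nondecreasing.

As long as the hypotheses of Proposition~\ref{key} hold, \eqref{odes} gives
\[
\nu'\ge\tfrac12c_0^2\nu^2,\qquad\big(\log y-\tfrac12\log\nu\big)'=\nu\big(\tfrac12d^2+3b+4\big)\ge0 .
\]
For the last inequality, use $b\ge-d^2/4$ when $d\le4$ and $b\ge-d$ when $d\ge4$. In particular $\nu$ and $y/\nu^\eta$ are nondecreasing, so the hypotheses persist. (If $\eta=\frac12$ and $y=\nu^{1/2}$, use the proposition with a smaller exponent to continue the inequalities.) Hence $T\le2/(c_0^2\nu_0)$, and we enlarge $K$ to exceed $2/c_0^2$.

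If $\|\tr Su\|_4$ were bounded, elliptic regularity would bound $\|Su\|_4$. Lemma~\ref{diss} would then give $T=\infty$, a contradiction.
\end{proof}

\subsection{A pointwise identity}
Let $r$ be the distance from one of the poles, and put $x=\sin r$. From now on, a prime on a function of $r$ denotes $\partial_r$. For an axisymmetric pair, $Su$ and $M$ are diagonal, with entries
\[
s_1=u''+u,\qquad s_2=u'\cot r+u,\qquad M_i=\kappa(s_1+s_2)+\gamma s_{3-i}+\lambda .
\]
Put $F=S^*M=\varpi-u_t$ and
\[
\Phi(r)=\int_0^rF(t)\sin t\cos t\,\mathrm dt,\qquad\mathcal H=x^2\Big(\frac\kappa2(s_1^2-s_2^2)-\lambda s_2+\frac12|\vp'|^2\Big).
\]

\begin{lem}\label{ham}
For $0<r<\pi/2$,
\[
\mathcal H'=\Phi s_1\tan r-x\cos r\big(\lambda\tr Su+M_1s_1\tan^2r\big)+x^2\big(\Psi(\vp)'-w\cdot\vp'\big).
\]
\end{lem}

\begin{proof}
For $v\in C_c^\infty(0,\pi/2)$, take $z=-\cos r\int_r^{\pi/2}v(t)\cos^{-2}t\,\mathrm dt$, extended by zero. The entries of $Sz$ are $v'/\cos r$ and $v/\sin r$. So the identity $\int M:Sz=\int Fz$ becomes
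\[
\int_0^{\pi/2}(M_1v'\tan r+M_2v)\dr=-\int_0^{\pi/2}\frac{\Phi v}{\cos^2r}\dr .
\]
Let $\partial_*=\tan r\,\partial_r$. This identity and the definition of $s_2$ give
\[
\partial_*M_1=M_2-\frac{M_1-\Phi}{\cos^2r},\qquad\partial_*s_2=s_1-s_2 .
\]
Set $h=M_1s_1-e=\frac\kappa2(s_1^2-s_2^2)-\lambda s_2$. Then
\[
\partial_*h=M_2s_2-\frac{(M_1-\Phi)s_1}{\cos^2r}-\partial_\xi e\cdot\partial_*\vp,\qquad M_2s_2-M_1s_1=-2h-\lambda\tr Su .
\]
Multiplying the equation for $w$ by $\partial_*\vp$ gives
\[
\partial_\xi e\cdot\partial_*\vp=w\cdot\partial_*\vp+(\partial_*+2)\tfrac12|\vp'|^2-\partial_*\Psi(\vp).
\]
Substitute these relations into $\mathcal H'=x\cos r\,(\partial_*+2)(h+\frac12|\vp'|^2)$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
If $d\ge4$, then $b\ge-d\ge-d^2/4$ and there is nothing to prove. So assume $d\le4$. Then
\begin{equation}\label{basic}
\|u\|^2=y/\nu,\qquad\|f\|+\|\nabla w\|\lesssim d(\nu y)^{1/2},\qquad\|u_t\|\lesssim(\nu y)^{1/2}.
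\end{equation}
Set $\ell=A\nu^{-1/4}$, where $A\ge1$ will be fixed in Step 4. The constants in $\lesssim$ and $O(\cdot)$ do not depend on $A$ or on the pair. The symbol $o(1)$ denotes a quantity which, for fixed $A$, tends to zero uniformly as $\nu\to\infty$. In this limit $\ell\to0$ and $y\ge\nu^\eta\to\infty$.

\paragraph{Step 1: the region away from the poles.}
Let $\omega=x^4/(x^2+\ell^2)^2$ and
\[
J=\int\omega\Big(|Su|^2+\frac{|\nabla u|^2}{x^2}+\frac{u^2}{x^4}+\nu u^2\Big).
\]
We claim that
\begin{equation}\label{J}
J\lesssim\big(A^{-4}+d^2+o(1)\big)y .
\end{equation}
We have $|\nabla^k\omega|\lesssim\omega/x^k$ for $k=1,2$, and $\int\omega u^2/x^4\le\ell^{-4}\|u\|^2=A^{-4}y$. An integration by parts gives
\begin{equation}\label{wint}
\int\omega\frac{|\nabla u|^2}{x^2}\le\varepsilon\int\omega|Su|^2+C_\varepsilon\int\omega\frac{u^2}{x^4}.
\end{equation}
Axial symmetry gives the pointwise bounds
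\[
M:Su\ge c|Su|^2-C(1+s_2^2),\qquad|s_2|\le|\nabla u|/x+|u| .
\]
Test the equation $S^*M+2\nu u=\varpi-f$ with $\omega u$. Using these bounds, \eqref{wint} and Young's inequality, we obtain
\[
J\lesssim1+A^{-4}y+\nu^{-1}\|f\|^2+|\varpi|\,\Big|\int\omega u\Big| .
\]
Testing instead with a fixed function of nonzero mean, supported near the equator, gives $|\varpi|\lesssim1+J^{1/2}+\|u_t\|$. Since $\bar u=0$, we also have $|\int\omega u|\le\|1-\omega\|\,\|u\|\lesssim\ell\|u\|$. By \eqref{basic}, the last term above is thus $O(\ell(y+J))$. This proves \eqref{J}.

In particular $J\lesssim y$ and $|\varpi|+\|F\|\lesssim(\nu y)^{1/2}$. Moreover $\|\nabla\sqrt\omega\|\lesssim1$, so Lemma~\ref{mean} gives
\begin{equation}\label{wH}
\|w\|_{H^1}\lesssim y+(\nu y)^{1/2}.
\end{equation}

\paragraph{Step 2: an upper bound for $\mathcal H$.}
We work near one pole, with $r\le4\ell$. Integrate by parts, and use the boundedness of $\vp$ and the embedding $H^1\subset L^{2/\eta}$. This gives
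\[
\Big|\int_0^rx^2w\cdot\vp'\dr\Big|\lesssim\int_0^{4\ell}|(x^2w)'|\dr\lesssim\ell^{2-\eta}\|w\|_{H^1}=o(1)y .
\]
The last step uses \eqref{wH} and $\ell^{2-\eta}(\nu y)^{1/2}\le A^2\nu^{-\eta/4}y$. Likewise $\int_0^rx^2\Psi(\vp)'\dr=O(\ell^2)$.

Because $\gamma<0$ on $\G$,
\[
M_1s_1=-\gamma s_1^2+(\kappa+\gamma)s_1\tr Su+\lambda s_1\ge-C\big(1+(\tr Su)^2\big).
\]
Choose $r_0\in[2\ell,4\ell]$ with $|Su(r_0)|\lesssim J^{1/2}/\ell$, which is possible by averaging. Put
\[
Z=\sup_{r\le r_0}x^2|Su|+\int_0^{r_0}x|\tr Su|\dr .
\]
Then $\int_0^{r_0}x^3(\tr Su)^2\dr\lesssim Z^2$. Since $\mathcal H(0)=0$, Lemma~\ref{ham} yields
\begin{equation}\label{Hup}
\mathcal H(r)\le\int_0^r\Phi s_1\tan t\,\mathrm dt+C(Z+Z^2)+o(1)y\qquad\text{for }r\le r_0 .
\end{equation}

\paragraph{Step 3: the mean curvature is small in $L^1$.}
We have $|\Phi|\lesssim x\|F\|$, so the integral in \eqref{Hup} is $O(\ell(\nu y)^{1/2}Z)$. Also $\mathcal H\ge\frac\kappa2x^2(s_1^2-s_2^2)-CZ$. Therefore, on $(0,r_0]$,
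\begin{equation}\label{s12}
x|s_1|\le x|s_2|+R,\qquad R:=C\big(Z^2+y+\ell(\nu y)^{1/2}Z\big)^{1/2}.
\end{equation}
The function $z=x^2s_2$ satisfies $z(0)=0$ and $z'=x\cos r\,(s_1+s_2)$. By \eqref{s12}, $|z|'\ge-R$ almost everywhere. Thus $|z|$ is nondecreasing up to a controlled error, and
\[
\sup_{r\le r_0}|z|\le\int_0^{r_0}|z'|\dr\le|z(r_0)|+2r_0R .
\]
Together with \eqref{s12}, this gives $Z\lesssim\ell(J^{1/2}+R)$. By Young's inequality,
\[
\ell\big(\ell(\nu y)^{1/2}Z\big)^{1/2}\le\varepsilon Z+C_\varepsilon A^2\ell y^{1/2}.
\]
For large $\nu$ we can absorb the terms containing $Z$. We obtain
\begin{equation}\label{Z}
Z\lesssim A^2\ell y^{1/2},\qquad\text{hence}\qquad Z+Z^2=o(1)y .
\end{equation}
The same holds at the other pole. Outside the two caps, $\|\tr Su\|_1$ is controlled by $J^{1/2}$. Therefore $\|\tr Su\|_1=o(1)y$, and \eqref{b} gives
\begin{equation}\label{blow}
b\ge-o(1).
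\end{equation}

\paragraph{Step 4: a lower bound for $d$.}
Let $\chi(r)$ be smooth and nonincreasing, equal to $1$ on $[0,\ell]$ and to $0$ beyond $2\ell$, with $|\chi^{(k)}|\lesssim\ell^{-k}$. Put $\tau=\chi\tan r$. Multiply \eqref{Hup} by $-\chi'\ge0$ and integrate in $r$. The left side is at least $-C(1+J)$. By \eqref{Z} and Fubini's theorem,
\begin{equation}\label{fin}
-CJ-o(1)y\le\int_0^{2\ell}\tau\Phi s_1\dr=\frac1{2\pi}\int F\zeta,\qquad\zeta(r):=\cos r\int_r^{2\ell}\tau s_1\,\mathrm dt ,
\end{equation}
where $\zeta=0$ for $r>2\ell$. Two integrations by parts give $\zeta=-\chi xu'+\chi u+\zeta_1$, with
\[
\zeta_1=\Big(\frac\chi{\cos r}-\chi+\chi'x\Big)u+\cos r\int_r^{2\ell}(\tau''+\tau)u\,\mathrm dt .
\]
Let $\mathcal R=\{\ell<r<2\ell\}$. We have $|\tau''+\tau|\lesssim x+\ell^{-1}\mathbf 1_{\mathcal R}$ and $\|u\|_{L^2(\mathcal R)}^2\lesssim J/\nu$. Hence
\[
\|\zeta_1\|\lesssim\ell^2\|u\|+(J/\nu)^{1/2}.
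\]
Since $x^2\lesssim\ell^4\omega/x^2$ for $r\le2\ell$, it follows that
\[
\|\zeta\|\lesssim\|u\|+\ell^2J^{1/2}\lesssim A^2\|u\| .
\]
Moreover $-\int\chi xuu'=\int(\chi\cos r+\frac12\chi'x)u^2$. Consequently
\[
\nu\int u\zeta=2\nu\int\chi u^2+O\big((yJ)^{1/2}\big)+o(1)y .
\]
The other two parts of $F=\varpi-f-2\nu u$ contribute
\[
\Big|\int f\zeta\Big|\lesssim A^2d\,y,\qquad\Big|\int\varpi\zeta\Big|\lesssim\ell|\varpi|\,\|\zeta\|=o(1)y .
\]
Insert these three estimates in \eqref{fin}. As $J\lesssim(yJ)^{1/2}$, we obtain
\[
\nu\int\chi u^2\lesssim(yJ)^{1/2}+A^2d\,y+o(1)y .
\]
The same bound holds at the other pole. At distance more than $\ell$ from both poles, the integral of $\nu u^2$ is $O(J)$. Add the three contributions, and use $\nu\|u\|^2=y$ and \eqref{J}. This gives
\[
1\le C\big(A^{-2}+A^2d\big)+o(1),
\]
with $C$ independent of $A$. Fix $A$ with $CA^{-2}\le\frac14$. For large $\nu$ we get $d\ge c_0>0$. After enlarging $K$ once more, \eqref{blow} gives $b\ge-c_0^2/4\ge-d^2/4$.\qed

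\subsection{Construction of the data}
We prove Theorem~\ref{thmC}(ii). Since \eqref{cond} fails, there are $\xi^-,\xi^+\in\G^\circ$ with
\[
2\kappa(\xi^-)+\gamma(\xi^-)<\gamma(\xi^+).
\]
For radial functions $V$ and $\Xi$ on $\R^2$, write $v(s)=V'(e^s)$. Then
\[
\int_{\R^2}Q(\Xi,\nabla^2V)=2\pi\int_\R\Big(\frac{\kappa(\Xi)}2(\partial_sv+v)^2+\gamma(\Xi)v\,\partial_sv\Big)\mathrm ds .
\]
Take $v=e^{-|s|}$, with $\Xi=\xi^-$ for $s<0$ and $\Xi=\xi^+$ for $s>0$. This is a spherical cap of one phase joined to a harmonic graph of the other. The integral equals
\[
\pi\big(2\kappa(\xi^-)+\gamma(\xi^-)-\gamma(\xi^+)\big)<0 .
\]
Approximate $v$ in $H^1(\R)$, and $\Xi$ almost everywhere. The integral stays negative for some $v\in C_c^\infty(\R)$ and some smooth $\G^\circ$-valued $\Xi$ equal to $\alpha$ for large $|s|$. Normalise $V$ to have compact support. Then $V$ and $\Xi-\alpha$ belong to $C_c^\infty(\R^2)$.

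Fix $\iota\in(0,1-\beta)$ and $\eta=\iota/4$. For small $h>0$ set
\[
u_0=h^{1-\iota}\,\Pi_X\big(V(r/h)\big),\qquad\vp_0=\Xi(r/h)+c_h,
\]
where the constant $c_h=O(h^2)$ is chosen so that $\bar\vp_0=\alpha$. This pair is axisymmetric and admissible. The projection changes $V(r/h)$ by $O(h^2)$ in $C^2$. Rescaling shows that, as $h\to0$,
\[
h^{2\iota}\int Q(\vp_0,Su_0)\to\int_{\R^2}Q(\Xi,\nabla^2V)<0,
\]
while the other terms of $\E$ stay bounded. Also $\|u_0\|^2\simeq h^{4-2\iota}$.

Thus $-\E\simeq h^{-2\iota}$, $\nu_0\simeq h^{-4}$ and $\nu_0^\eta\simeq h^{-\iota}$. Part (i) applies for small $h$ and gives $T\lesssim h^4$. Finally, $\|u_0\|_{C^{0,\beta}}\lesssim h^{1-\iota-\beta}$ and $\|\vp_0-\alpha\|\lesssim h$.\qed

\appendix
\section{Appendix}
\subsection{Proof of Lemma \ref{mey}}
We follow Meyers' perturbation argument \cite{Mey}, starting with (ii). Write $\partial_Be=\mathbb CB+\lambda g$, so that $\mathbb CB:B=2Q$, and choose $\Lambda>\sup|\mathbb C|$. The orthogonal projection onto $SX^2$ is
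\[
\Pi=S(S^*S)^{-1}\Pi_XS^* .
\]
It is a pseudodifferential operator of order zero, so it is bounded on $L^4$.

The self-adjoint operator $\mathcal T=\Pi(I-\mathbb C/\Lambda)\Pi$ has norm at most $1-2c_1/\Lambda$ on $L^2$, and norm at most $C$ on $L^4$. By the Riesz--Thorin theorem, its norm on $L^p$ is less than $1$ when $a$ is small. The equation reads
\[
(I-\mathcal T)Su=-\Lambda^{-1}\big(S(S^*S)^{-1}v+\Pi(\lambda g)\big).
\]
The Neumann series converges in both $L^2$ and $L^p$. Since $H^{2a}\subset L^p$,
\[
\|Su\|_p\le C(1+\|v\|_{H^{2a-2}})\le C\big(1+\|v\|_{H^{-2}}^{1-a}\|v\|^a\big).
\]
The equation also gives $\|v\|_{H^{-2}}\le C(1+\|Su\|)$, which proves (ii).

For (i), repeat the argument with $\nabla$ in place of $S$, with $\mathbf L$ in place of $\mathbb C$, and with the projection onto gradients of $T\Sigma$-valued functions.\qed

\subsection{Proof of Lemma \ref{sep}}
The comparison of components below follows \cite{EL,Gar,GGPS}. The use of the Trudinger--Moser inequality follows \cite{MZ,GGM}.

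The bound on $w$ in \eqref{logs} is Lemma~\ref{mean} with $\omega=1$. Write
\[
-\Delta\vp+\theta\,\mathbf P(\log\vp_i)_i=h,\qquad h=w-\mathbf P(\partial_\xi\Psi_2+\partial_\xi e),
\]
and put $\vp_*=\min_i\vp_i$. Let $j$ be smooth, negative and increasing on $(0,1)$, with $j(0+)=-\infty$. Test the equation with $(j(\vp_i))_i$. The Laplacian contributes a nonnegative term. The logarithm contributes the integral of
\[
\frac\theta N\sum_{i<k}(\log\vp_i-\log\vp_k)\big(j(\vp_i)-j(\vp_k)\big),
\]
in which every summand is nonnegative. Keep only the smallest and the largest component, and note that the latter is at least $1/N$. We obtain
\begin{equation}\label{ent}
\int|\log\vp_*|\,|j(\vp_*)|\le C_j+C\int|h|\,|j(\vp_*)| .
\end{equation}
The choice $j(s)=-|\log s|^{p/2-1}$ gives $\|\log\vp_*\|_{p/2}\le C(1+\|h\|_{p/2})$. This proves \eqref{logs}.

Now let $D+\|Su\|_p\le K$. Then $\vp$ is bounded in $W^{2,p/2}\subset C^{0,\beta}$, where $\beta=2-4/p\in(0,1)$. The equation for $u$ can be written as
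\[
S^*(\mathbb C\,Su)=S^*\big((\tfrac12\varpi-\lambda)g-S(S^*S)^{-1}u_t\big).
\]
The tensor on the right is bounded in $C^{0,\beta}$, because $H^2\subset C^{0,\beta}$. The operator on the left is in divergence form and has $C^{0,\beta}$ coefficients. Its principal symbol at a covector $k$ is $\kappa|k|^4$. The Schauder estimates \cite[Section 9]{ADN} therefore bound $u$ in $C^{2,\beta}$.

It follows that $h-w$ is bounded. The Trudinger--Moser inequality then bounds $\int e^{k|h|}$ for every $k$. Take $j(s)=-s^{-n}$ in \eqref{ent}, and use
\[
|h|\vp_*^{-n}\le\varepsilon|\log\vp_*|\vp_*^{-n}+|h|e^{n|h|/\varepsilon}.
\]
This bounds $\int\vp_*^{-n}$ for every $n$. Let $\delta=\min\vp_*$. By H\"older continuity, $\vp_*\le2\delta$ on a disc of radius $c\delta^{1/\beta}$. Hence $\delta^{2/\beta-n}\le C$, and any $n>2/\beta$ gives a lower bound for $\delta$.

The equation for $w$ now bounds $\vp$ in $W^{2,4}$. Expanding $S^*M$ by means of \eqref{cod} gives $\|\Delta^2u\|\le C(1+\|u\|_{H^3})$. By interpolation, $u$ is bounded in $H^4$. Then $h$ is bounded in $H^1$, and so $\vp$ is bounded in $H^3$.\qed

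\end{document}
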